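\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\lipnorm}[1]{\|#1\|_L}
\newcommand{\supnorm}[1]{\|#1\|_\infty}
\newcommand{\ep}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Convex hulls of extreme Lipschitz functions]{A norm Krein--Milman theorem for Lipschitz functions on length spaces and connected snowflakes}
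\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the unit ball of the space of real or complex Lipschitz functions on a separable length space is the norm-closed convex hull of its extreme points. This extends Roy's theorem for the interval. We obtain more for H\"older functions on connected separable metric spaces, and for Lipschitz functions on separable normed spaces and connected Riemannian manifolds of dimension at least two. There, every function of norm less than $1-2/N$ is exactly a mean of $N$ extreme points, and the extreme points are weakly dense in the ball. The proofs combine a category argument with a dichotomy for curves and with locally flat approximation.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

We study the extremal structure of $\Lip_0(M)$, the space of real or complex Lipschitz functions on a metric space $M$ that vanish at a base point, normed by the Lipschitz constant. Notation is fixed in Section \ref{sec:extreme}. This is a dual space, and the Krein--Milman theorem recovers its unit ball from the extreme points by means of convex combinations and pointwise limits. The problem we consider is whether limits \emph{in norm} suffice. The general criterion of Haydon \cite{Haydon} does not apply, because the canonical predual contains $\ell_1$ whenever $M$ is infinite.

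The model result is the positive answer for the interval, which goes back to Roy \cite{Roy} in 1968. Extreme Lipschitz functions were studied further in \cite{Cobzas,Johnson74,Johnson75,RaoRoy,Smarzewski}, and Farmer \cite{Farmer} characterised the real ones on an arbitrary metric space. Finite spaces, with vector values, are treated in \cite{BCN}. To our knowledge, however, the convex hull problem has only been answered when the space essentially reduces to $L_\infty$ or to finite dimensions. We know of no earlier answer for the square, or for H\"older functions on an interval. The difficulty is that the norm is a supremum over all pairs of points, so the errors of finitely many extreme functions must cancel at every location and every scale at once.

We solve the problem for all separable length spaces and all connected separable snowflakes, with no restriction on their dimension. On a length space, every function in the open unit ball is within $6/N$ of a mean of $N$ extreme points (Theorem \ref{th:length}), and the order of this estimate is optimal. On a connected snowflake, or on a space whose points can be joined by purely 1-unrectifiable continua, every function of norm less than $1-2/N$ equals such a mean (Theorem \ref{th:exact}). This is the same bound that Kadison and Pedersen \cite{KP} obtained for means of unitaries in their refinement of the Russo--Dye theorem. It applies to normed spaces and manifolds of dimension at least two, and its proof also gives weak density of the extreme points (Corollary \ref{cr:examples}). We do not settle the problem for arbitrary metric spaces; see Question \ref{q:general}.

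\subsection{Extreme Lipschitz functions}
\label{sec:extreme}

The scalar field $\KK$ is $\RR$ or $\mathbb{C}$, and $M$ is a metric space with base point $0$, not necessarily complete. We write $\lipnorm{u}$ for the Lipschitz constant of $u$, whether or not $u(0)=0$. We give $\RR^N$ the maximum norm, so that McShane's theorem extends $\RR^N$-valued functions without increasing their Lipschitz constants. See \cite{Weaver} for background.

For $g:M\to\KK$ with $\lipnorm{g}\leq1$, put
$$
\sigma_g(x,y)=\sup\{|k(x)-k(y)| \,:\, k:M\to\KK,\ \lipnorm{g+k}\leq1,\ \lipnorm{g-k}\leq1\}.
$$
This is a pseudometric, and $\sigma_g\leq d$. We call $g$ \emph{extremal} if $\sigma_g=0$. Equivalently, $g-g(0)$ is an extreme point of $B_{\Lip_0(M)}$. By the parallelogram law, every $k$ as above satisfies
\begin{equation}\label{eq:parallelogram}
|k(x)-k(y)|^2\leq d(x,y)^2-|g(x)-g(y)|^2 .
\end{equation}
The map $g\mapsto\sigma_g(x,y)$ is upper semicontinuous for pointwise convergence. Indeed, we may require $k(y)=0$, and the 1-Lipschitz functions vanishing at $y$ form a pointwise compact set.

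\subsection{Curves in length spaces}

A \emph{curve} is a rectifiable path $\gamma:[0,L]\to M$ parametrised by arc length, and an \emph{arc} is an injective curve. We call $M$ a \emph{length space} if $d(x,y)$ is always the infimum of the lengths of the curves from $x$ to $y$. When a curve is understood, $u'$ stands for $(u\circ\gamma)'$. We use three standard facts.

(C1) In a length space, a Lipschitz function satisfies $\lipnorm{u}\leq A$ if and only if $|u'|\leq A$ a.e.\ along every curve. If two Lipschitz functions agree on a set, their derivatives agree at almost every parameter mapped into that set.

(C2) Loops can be erased. Consider the closed sets $Z\subset[0,L]$ that contain $0$ and $L$ and are such that $\gamma$ takes equal values at the ends of each complementary interval. Take a minimal one by Zorn's lemma and collapse those intervals. The result is an arc with the same ends as $\gamma$. Up to null sets its parameters are identified with $Z$, preserving measure and the derivatives of Lipschitz functions.

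(C3) Let an arc $\gamma$, finitely many Lipschitz functions and $\delta>0$ be given. A \emph{$\delta$-piece} is a compact set $P$ of parameters with two properties. First, $d(\gamma(s),\gamma(s'))\geq(1-\delta)|s-s'|$ on $P$. Second, each given function is differentiable along $\gamma$ at the points of $P$, and these derivatives and its difference quotients between points of $P$ all lie within $\delta$ of one another. Every measurable set of parameters contains finitely many disjoint $\delta$-pieces that exhaust it up to arbitrarily small measure. This follows from the theorems of Egorov and Lusin, since the metric derivative of $\gamma$ is $1$ a.e.\ (see \cite[Chapter 4]{AT}).

\subsection{Locally flat approximation}

A set is \emph{purely 1-unrectifiable} if every Lipschitz image in it of a subset of $\RR$ has zero one-dimensional Hausdorff measure. A function is \emph{locally flat} at $x$ if its Lipschitz constant on $B(x,r)$ tends to $0$ with $r$. The next result, which builds on \cite{AGPP,DGP}, is needed only for case (b) of Theorem \ref{th:exact}.

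\begin{theorem}[Aliaga, Perneck\'a and Smith {\cite[Proposition 4.7]{APS}}]\label{th:flat}
Suppose that $M$ is complete and that $K\subset M$ is compact and purely 1-unrectifiable. Each real 1-Lipschitz function on $M$ is then the pointwise limit of a sequence of 1-Lipschitz functions which are locally flat at all points of $K$.
\end{theorem}

\section{A category principle}

Both main theorems are obtained by improving one function at one pair of points at a time. The following principle justifies this. It adapts the Baire category method for differential inclusions due to Cellina \cite{Cellina} and to De Blasi and Pianigiani \cite{DBP}.

\begin{proposition}\label{pr:baire}
Let $M$ be separable, let $\mathcal S$ be a non-empty, pointwise bounded set of $N$-tuples of 1-Lipschitz functions $M\to\KK$, and let $\overline{\mathcal S}$ be its pointwise closure. Suppose that, for all $i\leq N$, $x,y\in M$ and $\eta>0$, every member of $\mathcal S$ is uniformly within $\eta$ of some $(g_1,\dots,g_N)\in\overline{\mathcal S}$ with $\sigma_{g_i}(x,y)<\eta$. Then $\overline{\mathcal S}$ contains a tuple of extremal functions.
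\end{proposition}

\begin{proof}
The condition $\sigma_{g_i}(x,y)<1/n$ defines an open dense subset of the compact Hausdorff space $\overline{\mathcal S}$. Intersect these sets over all $i$ and $n$ and all $x,y$ in a countable dense set. By Baire's theorem the intersection contains a tuple, and its members are extremal because $\sigma_{g_i}\leq d$.
\end{proof}

If no other function needs to be taken into account, the improvement is provided by the next lemma. Its use of almost tight chains follows Farmer's criterion \cite{Farmer}. The idea of perturbing in a single real direction appears in \cite{BCN}.

\begin{lemma}\label{lm:tighten}
Let $s,t>0$, let $g:M\to\KK$ satisfy $\lipnorm{g}\leq1-s$, and let $F=\{x_0,\dots,x_n\}$ with $d(x_{j-1},x_j)\leq t$ for all $j$. There is $h:M\to[-t,t]$, vanishing wherever $\dist(\cdot,F)\geq t/s$, such that $\lipnorm{g+h}\leq1$ and $\sigma_{g+h}(x_0,x_n)=0$.
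\end{lemma}

\begin{proof}
The real numbers $\tau$ with $|g(x)-g(y)+\tau|\leq d(x,y)$ form an interval $[-q_0(y,x),q_0(x,y)]$ of length at most $2d(x,y)$, and $q_0\geq sd$. Let $q(x,y)$ be the infimum of $\sum_jq_0(z_{j-1},z_j)$ over finite chains from $x$ to $y$. Then $sd\leq q\leq q_0$, and $q$ satisfies the triangle inequality. For real $h$, the bound $\lipnorm{g+h}\leq1$ is equivalent to
\begin{equation}\label{eq:q}
h(x)-h(y)\leq q(x,y)\quad\text{for all $x,y$.}
\end{equation}

Set $h(x_0)=0$. Suppose that $h$ has been defined on $Z=\{x_0,\dots,x_{j-1}\}$, with values in $[-t,t]$, and satisfies \eqref{eq:q} there. The functions
$$
h_-(z)=\max_{a\in Z}\,(h(a)-q(a,z)),\qquad h_+(z)=\min_{a\in Z}\,(h(a)+q(z,a))
$$
extend $h$ and satisfy \eqref{eq:q}. Moreover $h_-\leq h_+$, $h_-\leq t$ and $h_+\geq-t$. Taking $a=x_{j-1}$ gives $h_+(x_j)-h_-(x_j)\leq2t$. Hence one of $h_\pm(x_j)$ lies in $[-t,t]$, and we take it as $h(x_j)$. Equality then holds in \eqref{eq:q} for $x_j$ and an earlier point, in some order. Once $Z=F$, extend $h$ to $M$ as $\max\{h_-,\min\{0,h_+\}\}$. This function satisfies \eqref{eq:q}, takes values in $[-t,t]$, and vanishes where required.

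It remains to show that $h(a)-h(b)=q(a,b)$ implies $\sigma_{g+h}(a,b)=0$. Choose a chain from $a$ to $b$ with $\sum_jq_0(z_{j-1},z_j)\leq q(a,b)+\delta$, and put
$$
d_j=d(z_{j-1},z_j),\qquad \delta_j=q_0(z_{j-1},z_j)-h(z_{j-1})+h(z_j)\geq0 .
$$
Then $\sum_j\delta_j\leq\delta$ and $\sum_jd_j\leq(q(a,b)+\delta)/s$. The increment of $g+h$ on the $j$th link has modulus at least $d_j-\delta_j$. By \eqref{eq:parallelogram} and the Cauchy--Schwarz inequality,
$$
\sigma_{g+h}(a,b)\leq\sum_j\sqrt{2d_j\delta_j}\leq\sqrt{2\delta(q(a,b)+\delta)/s},
$$
which tends to $0$ with $\delta$.
\end{proof}

\section{The convex hull problem in length spaces}

Our first main result is the following.

\begin{theorem}\label{th:length}
Let $M$ be a separable length space, let $f:M\to\KK$ satisfy $\lipnorm{f}<1$, and let $N\geq1$ and $\eta_0>0$. There are extremal functions $g_1,\dots,g_N$ with $\supnorm{g_i-f}\leq\eta_0$ and
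$$
\Big\|f-\frac1N\sum_{i=1}^Ng_i\Big\|_L\leq\frac6N .
$$
In particular, $B_{\Lip_0(M)}$ is the norm-closed convex hull of its extreme points.
\end{theorem}

\begin{remark}\label{rm:sharp}
The order $1/N$ cannot be improved. A real extremal function on $[0,1]$ has derivative $\pm1$ a.e., so the derivative of a mean of $N$ of them takes values in $-1+\frac2N\mathbb Z$. The function $x\mapsto(1-\frac1N)x$ is at distance at least $1/N$ from every such mean.
\end{remark}

We fix $M$, $f$ and $N$ until the proof is complete, and look for $g_i$ in the form $f+D_i$ with $D:M\to\RR^N$. There are two ways to improve $f+D_1$ along a curve. If all nearby routes must pass through places where $f$ has about the same slope, we can prescribe almost extreme slopes for all $N$ functions together. Otherwise there are detours that lengthen the graph of $f$. These let us spread out the variation of $D$ until Lemma \ref{lm:tighten} can be applied to $f+D_1$ alone.

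Our local modifications will be joined to the existing function by a logarithmic cutoff.

\begin{lemma}\label{lm:glue}
Given $A,R,\ep>0$, there is $\rho>0$ with the following property. Suppose that $u,v:M\to\RR^N$ are $A$-Lipschitz and $|u-v|\leq\rho$ on a non-empty set $K$. Then there is a Lipschitz function $\chi:M\to[0,1]$, equal to $1$ near $K$ and to $0$ where $\dist(\cdot,K)\geq R$, such that $\tilde u=(1-\chi)u+\chi v$ is Lipschitz and
$$
\supnorm{\tilde u-u}\leq(1+2A)R,\qquad|\tilde u'-(1-\chi)u'-\chi v'|\leq\ep\quad\text{a.e.\ along every curve.}
$$
\end{lemma}

\begin{proof}
Let $\rho<R$, write $r=\dist(\cdot,K)$, and truncate $\log(R/r)/\log(R/\rho)$ to $[0,1]$ to obtain $\chi$. We have $|u-v|\leq\rho+2Ar$, which gives the first estimate. Also $|\chi'|\,|u-v|\leq(1+2A)/\log(R/\rho)$, which gives the second for small $\rho$.
\end{proof}

We refer to this operation as \emph{gluing $v$ into $u$ near $K$}. The first of the two situations described above is made precise as follows.

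\begin{definition}
Let $0<\mu\leq\frac14$ and $0<\beta<\frac12$. A \emph{guide} consists of a Lipschitz function $\xi:M\to\RR$, an open set $V$ and a scalar $c$ such that, along every curve and at almost every parameter mapped into $V$,
$$
|\xi'|\leq1,\qquad\text{and}\qquad \xi'>\mu\ \Longrightarrow\ |f'-c|\leq\beta .
$$
It \emph{guides} the parameter $s$ of a curve $\gamma$ if $\gamma(s)\in V$ and $\xi'(s)\geq1-\beta$. A measurable set of parameters is \emph{guided} if countably many guides suffice to guide almost all of its elements.
\end{definition}

Put $w(z)=\sqrt{1+|z|^2}$. On the unit disc the Hessian of $w$ is at least $2^{-3/2}$ times the identity, so
\begin{equation}\label{eq:convex}
w(z)\geq\frac{1+\operatorname{Re}(\bar cz)}{w(c)}+\frac{|z-c|^2}6\qquad(|z|,|c|\leq1).
\end{equation}
The next proposition is the dichotomy. It is essential that neither $\Lambda$ nor the bound in (ii) depends on $\beta$.

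\begin{proposition}\label{pr:dichotomy}
Let $\mu,\beta$ be as above, $\Lambda=200/\mu$ and $a,\eta>0$. Let $D:M\to\RR^N$ be 2-Lipschitz, and let $x\neq y$ be joined by a curve of length $L$ in an open set $U$. Then there are an arc $\gamma$ from $x$ to $y$ in $U$ and a function $u:M\to\RR^N$ such that:
\begin{enumerate}
\item[(i)] $\lipnorm{u}<\Lambda$, $\supnorm{u-D}<\eta$, and $u=D$ outside $U$;
\item[(ii)] $\int_\gamma|u'|<2L+1$;
\item[(iii)] for some guided set $T$, the parameters outside $T$ at which $|u'|>a\,w(f')$ have measure less than $\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $a\geq2$, take $u=D$ and erase loops. It therefore suffices to start from $\gamma$ and $u$ that work for some $a\leq2$, and to construct a pair that works for $a_1=a/(1+\beta^3/10)$.

Enlarge $T$ to a guided set of maximal measure, and let $E$ be the set of parameters outside $T$ where $|u'|\leq a\,w(f')$. Fix a small $\delta\in(0,\frac1{100})$.

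\medskip\noindent\emph{Step 1: preparation.}
Exhaust $E$ up to measure $\delta$ by finitely many disjoint $\delta$-pieces $P$ for $u$ and $f$. Choose disjoint open sets $O_P\subset U$ containing the sets $\gamma(P)$, so small that $\gamma^{-1}(\bigcup O_P)\setminus\bigcup P$ has measure less than $\delta$. We shall modify $u$ only in these sets.

The restriction of $u$ to $\gamma(P)$ is 3-Lipschitz. Extend it by McShane's theorem and glue the extension into $u$ near $\gamma(P)$. We may thus assume that $u$ is 3-Lipschitz on an open set $O_P'$ with $\gamma(P)\subset O_P'\subset O_P$. This preserves (i) and the values of $u$ on $\gamma(P)$. Also choose a 2-Lipschitz function $t=t_P$ on $M$ with $t(\gamma(s))=s$ for $s\in P$.

By Vitali's theorem, we can cover $\bigcup P$ up to measure $\delta$ by finitely many disjoint, arbitrarily short intervals $J=[b,e]$, each having its ends in one piece $P$ and satisfying $|J\setminus P|\leq\delta\ell$, where $\ell=e-b$. We require in particular that $B(\gamma(b),3\ell)\subset O_P'$. Fix such an interval and put
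$$
c=\frac{f(\gamma(e))-f(\gamma(b))}{\ell},\qquad\Delta=u(\gamma(e))-u(\gamma(b)).
$$
By our choices,
\begin{equation}\label{eq:block}
|\Delta|\leq(a\,w(c)+3\delta)\ell,\qquad|t(\gamma(s))-s|\leq3\delta\ell\quad(s\in J).
\end{equation}

\medskip\noindent\emph{Step 2: a detour.}
Let $V$ be the open $\delta\ell$-neighbourhood of $\gamma(J)$. Define the cost of a curve to be $\int\omega$, where
$$
\omega=\begin{cases}
4&\text{outside $V$,}\\
1&\text{in $V$, if $|f'-c|\leq\beta$,}\\
\mu&\text{in $V$, if $|f'-c|>\beta$.}
\end{cases}
$$
Let $\xi(p)$ be the infimum of the costs of curves from $\gamma(b)$ to $p$. Then $\xi$ is 4-Lipschitz and $\xi'\leq\omega$ a.e.\ along every curve, so $(\xi,V,c)$ is a guide. The maximality of $T$ forces $\xi'<1-\beta$ a.e.\ on $P\cap J$. Consequently $\xi(\gamma(e))\leq(1-\beta+\delta)\ell$. Choose a curve $\gamma_J:[0,\ell']\to M$ from $\gamma(b)$ to $\gamma(e)$ such that
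\begin{equation}\label{eq:excess}
\int_{\gamma_J}(\omega-\xi')<\delta\ell .
\end{equation}
We establish three properties of this curve.

First, it stays near $\gamma(J)$. Consider a maximal subcurve outside $V$, of length $m$. Its ends are within $\delta\ell$ of points $\gamma(s),\gamma(s')$ with $s,s'\in J$. By \eqref{eq:excess} and \eqref{eq:block}, respectively,
$$
4m\leq|s-s'|+9\delta\ell,\qquad|s-s'|\leq2m+10\delta\ell .
$$
So $m\leq10\delta\ell$, and $\gamma_J$ stays within $11\delta\ell$ of $\gamma(J)$. In particular, it lies in $B(\gamma(b),2\ell)$.

Second, it lengthens the graph of $f$. We have $\ell'\geq(1-\delta)\ell$, and the cost of $\gamma_J$ is at most $(1-\beta+2\delta)\ell$. Hence $|f'-c|>\beta$ on a set of measure at least $(\beta-3\delta)\ell$. Integrating \eqref{eq:convex} and using $\int_{\gamma_J}f'=c\ell$, we get
$$
W:=\int_{\gamma_J}w(f')\geq\big(w(c)+\tfrac16\beta^3-2\delta\big)\ell .
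$$
Since $1\leq w(c)\leq\sqrt2$, it follows from \eqref{eq:block} that
\begin{equation}\label{eq:gain}
|\Delta|/W\leq a_1,
\end{equation}
provided $\delta$ is small enough in terms of $a$ and $\beta$.

Third, it is mostly bi-Lipschitz. Apply the Hardy--Littlewood maximal inequality to the non-negative integrand in \eqref{eq:excess}. Outside a set $B$ of measure at most $4\delta\ell/\mu$, its uncentred maximal function is at most $\mu/2$. As $\omega\geq\mu$ and $\xi$ is 4-Lipschitz, this gives
\begin{equation}\label{eq:colip}
|s-s'|\leq\frac8\mu\,d(\gamma_J(s),\gamma_J(s'))\qquad(s\notin B,\ s'\in[0,\ell']).
\end{equation}

\medskip\noindent\emph{Step 3: spreading the increment of $u$ along the detour.}
The function
$$
\psi(s)=u(\gamma(b))+\frac\Delta W\int_0^sw\big((f\circ\gamma_J)'\big)-u(\gamma_J(s))
$$
is 6-Lipschitz on $[0,\ell']$ and vanishes at both ends. Put $r(p)=\dist(t(p),\RR\setminus J)$. A point $p$ of $\gamma_J$ is within $11\delta\ell$ of some $\gamma(s_0)$ with $s_0\in J$, and then $|t(p)-s_0|\leq25\delta\ell$. Its distance to the nearer of $\gamma(b),\gamma(e)$ is therefore at most $r(p)+36\delta\ell$.

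Let $G_J$ be the set of $s\notin B$ with $r(\gamma_J(s))\geq36\delta\ell$. By \eqref{eq:colip}, its complement in $[0,\ell']$ has measure $O(\delta\ell/\mu)$, with an absolute constant. Again by \eqref{eq:colip}, the map $\gamma_J(s)\mapsto\psi(s)$ is well defined and $(48/\mu)$-Lipschitz on $\gamma_J(G_J)$, where its norm is at most $96r/\mu$. Extend it by McShane's theorem, and truncate each coordinate so that its absolute value is at most
$$
\frac{96}\mu\min\big\{r(p),\,(3\ell-d(p,\gamma(b)))_+\big\}.
$$
Call the result $\varphi_J$. It is $(192/\mu)$-Lipschitz and bounded by $48\ell/\mu$. It satisfies $\varphi_J\circ\gamma_J=\psi$ on $G_J$ and vanishes outside $O_P'\cap t^{-1}(J)$. These last sets are pairwise disjoint as $J$ varies.

Put $\tilde u=u+\sum_J\varphi_J$. By (C1), $\lipnorm{\tilde u}\leq\max\{\lipnorm{u},3+192/\mu\}<\Lambda$, so (i) holds for $\tilde u$ if the intervals are short enough. Almost everywhere on $G_J$ we have $\tilde u'=w(f')\Delta/W$. Thus $|\tilde u'|\leq a_1w(f')$ there by \eqref{eq:gain}, and $\int_{G_J}|\tilde u'|\leq|\Delta|$.

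\medskip\noindent\emph{Step 4: conclusion.}
Replace each $\gamma|_J$ with $\gamma_J$. The parameters of the new curve fall into three classes:
\begin{itemize}
\item those in the sets $G_J$;
\item old parameters mapped outside $\bigcup O_P$, at almost all of which $\tilde u$ has the same derivative as the original function $u$;
\item a remainder whose measure tends to $0$ with $\delta$, and on which $|\tilde u'|\leq\Lambda$.
\end{itemize}
The second class meets $E$ in measure at most $\delta$. Each $|\Delta|$ is at most the integral over $J$ of the original $|u'|$. Since the inequalities in (ii) and (iii) were strict, they hold for the new curve, $\tilde u$ and $a_1$ when $\delta$ is small. Erasing loops preserves them.
\end{proof}

We now describe the constraint that controls the mean. For $|z|\leq\lipnorm{f}$, let
$$
I(z)=\{\tau\in\RR \,:\, |z+\tau|\leq1\},
$$
and let $p_z:I(z)\to[0,1]$ be the increasing affine bijection. For $\lambda\geq\frac32$, define
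$$
Q_\lambda(z)=\Big\{v\in I(z)^N \,:\, \lfloor Np_z(0)-\lambda\rfloor\leq\sum_{i=1}^Np_z(v_i)\leq\lceil Np_z(0)+\lambda\rceil\Big\}.
$$
The two bounds are integers, so every vertex of this polytope has $p_z(v_i)\in\{0,1\}$, that is, $|z+v_i|=1$, for all $i$. Indeed, if two of these coordinates are non-integral, they can be moved in opposite directions. If exactly one is, neither bound is attained and it can be moved alone.

The polytopes increase with $\lambda$, and $Q_\lambda(-z)=-Q_\lambda(z)$. With $\varrho=(1-\lipnorm{f})/N$ we have
\begin{equation}\label{eq:cube}
[-\varrho,\varrho]^N\subset Q_\lambda(z)\subset[-2,2]^N .
\end{equation}
There is also a constant $C$, depending only on $\lipnorm{f}$ and $N$, such that
\begin{equation}\label{eq:nearby}
Q_\lambda(z)\subset(1+C|z-z'|)\,Q_{\lambda+C|z-z'|}(z').
\end{equation}
To see this, note that $p_z(0)$ and the ends of $I(z)$ are Lipschitz functions of $z$ in the range considered. Applying $p_{z'}^{-1}\circ p_z$ to each coordinate moves points by $O(|z-z'|)$ and maps $Q_\lambda(z)$ into $Q_{\lambda+O(|z-z'|)}(z')$. The displacement is absorbed using \eqref{eq:cube}.

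We call a Lipschitz map $D:M\to\RR^N$ \emph{$\theta$-admissible on $U$} if there is $\lambda\in[\frac32,2)$ such that, along every curve, $D'\in\theta Q_\lambda(f')$ at almost every parameter mapped into $U$. We call it \emph{strict} if it is $\theta$-admissible on $M$ for some $\theta<1$. By (C1), strict maps satisfy
\begin{equation}\label{eq:strict}
\lipnorm{D}\leq2,\qquad\lipnorm{f+D_i}<1,\qquad\Big\|\sum_iD_i\Big\|_L\leq6 .
\end{equation}

\begin{proposition}\label{pr:improve}
Let $\theta<1$, and let $D$ be strict and $\theta$-admissible on an open set $U$. Suppose that $x,y$ are joined by a curve in $U$. For every $\eta>0$ there is a strict map $\tilde D$, equal to $D$ outside $U$, such that $\supnorm{\tilde D-D}<\eta$ and $\sigma_{f+\tilde D_1}(x,y)<\eta$.
\end{proposition}

\begin{proof}
Assume first that $\theta\leq\frac1{10}$. Apply Lemma \ref{lm:tighten} to $f+D_1$ and a chain on the curve, so fine that $h$ vanishes outside $U$ and $\supnorm{h}<\eta$. Along curves in $U$, the sum $\sum_ip_{f'}(D_i')$ is within $\frac3{10}$ of $Np_{f'}(0)$. Adding $h$ to $D_1$ keeps the derivative of that coordinate in $I(f')$, so it changes the sum by at most $1$. Hence $D+(h,0,\dots,0)$ is 1-admissible on $M$. For $0<\tau<1$ the map $D+\tau(h,0,\dots,0)$ is strict. By upper semicontinuity, it has the required property when $\tau$ is close to $1$.

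Now fix $\theta_*\in(\frac1{10},1)$. Put $\mu=\varrho/4$, $\Lambda=200/\mu$ and $a=\varrho/100$, and choose $\kappa\in(0,1)$ with
$$
\theta_1:=\theta_*+\kappa\Lambda/\varrho<1 .
$$
We show that, for $\frac1{10}\leq\theta\leq\theta_*$, the statement for $\theta-\kappa/20$ implies the statement for $\theta$. Finitely many such steps will finish the proof.

We may assume $x\neq y$. Let $L$ be the length of the given curve, and let $\lambda<2$ witness both hypotheses on $D$. Choose $\beta\in(0,\frac12)$ so small that, with $\theta_2=1-\sqrt\beta$,
\begin{equation}\label{eq:beta}
\theta_1<(1-\beta)\theta_2,\quad(1+2C\beta)\theta_2<1,\quad\lambda+2C\beta<2,\quad4\beta^{1/4}(2L+1)/a<\eta .
\end{equation}
Take $\gamma$, $u$ and $T$ from Proposition \ref{pr:dichotomy}. Let $S$ be the set of parameters where $|u'|\leq2a$, and replace $T$ with $T\setminus S$. Then $|T|\leq(2L+1)/a$, and the complement of $S\cup T$ has measure less than $\eta$. All subsequent modifications can be made as small as we wish in the uniform norm.

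\medskip\noindent\emph{Shrinking $D$ near $S$.}
Exhaust $S$ up to measure $\eta$ by finitely many disjoint pieces, on the image of each of which $u$ is $4a$-Lipschitz. Let $S_0$ be their union. By extension and gluing we may assume, keeping (i), that $u$ is locally $4a$-Lipschitz near $\gamma(S_0)$. Put
$$
H=(1-\kappa)D+\kappa u .
$$
This map equals $D$ outside $U$. By \eqref{eq:cube} it is $\theta_1$-admissible on $U$, with the same $\lambda$, so it is strict. Near $\gamma(S_0)$ it is $(\theta-\kappa/20)$-admissible, because $(1-\kappa)\theta+\kappa/25\leq\theta-\kappa/20$.

\medskip\noindent\emph{Prescribing slopes on $T$.}
Discard the null set where one of the almost everywhere conditions fails. Exhaust $T$ up to measure $\eta$ by finitely many disjoint sets $P$, each of which is guided by a single guide $(\xi,V,c)$ and is a $\delta$-piece for $H$ and that $\xi$. Let $T_0$ be their union.

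Fix such a set $P$, pick $s_0\in P$, and put $z=f'(s_0)$. Then $|z-c|\leq\beta$ and
$$
H'(s_0)/\xi'(s_0)\in\frac{\theta_1}{1-\beta}\,Q_\lambda(z).
$$
If $\delta$ is small, $\xi\circ\gamma$ is strictly increasing on $P$. By \eqref{eq:beta} and \eqref{eq:cube}, the difference quotients of $H\circ\gamma$ with respect to $\xi\circ\gamma$ on $P$ then lie in $\theta_2Q_\lambda(z)$. Interpolating affinely, we can write $H=\Psi_0\circ\xi$ on $\gamma(P)$, where $\Psi_0$ is Lipschitz on a compact interval and has derivative in $\theta_2Q_\lambda(z)$.

Every such derivative is a convex combination of vertices. We can therefore approximate $\Psi_0$ uniformly, as closely as we wish, by a continuous piecewise affine map $\Psi$ whose slopes are vertices of $\theta_2Q_\lambda(z)$. Extend $\Psi$ to $\RR$ by constants.

Along any curve, $(\Psi\circ\xi)'\in\xi'\theta_2Q_\lambda(z)$ a.e. At parameters mapped into $V$ there are three cases.
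\begin{itemize}
\item If $|\xi'|\leq\mu$, this derivative lies in $\frac12Q_\lambda(f')$ by \eqref{eq:cube}.
\item If $\xi'>\mu$, then $\xi'\leq1$ and $|f'-z|\leq2\beta$, so it lies in $(1+2C\beta)\theta_2Q_{\lambda+2C\beta}(f')$ by \eqref{eq:nearby}.
\item If $\xi'<-\mu$, the same inclusion follows by reversing the curve.
\end{itemize}
Glue $\Psi\circ\xi$ into $H$ near $\gamma(P)$, inside $U\cap V$ and away from $\gamma(S_0)$ and the images of the other pieces. Lemma \ref{lm:glue} applies because $\lipnorm{\Psi\circ\xi}\leq2\lipnorm{\xi}$ however close $\Psi$ is to $\Psi_0$. By convexity, \eqref{eq:beta} and \eqref{eq:cube}, the result is strict if the gluing error is small. Do this for every $P$, and keep the name $H$.

Almost everywhere on $P$ we now have $H_1'=\xi'\theta_2v_1$ for some real $v_1$ with $|z+v_1|=1$. Hence
\begin{equation}\label{eq:almost}
|f'+H_1'|\geq1-2\beta-2(\beta+\sqrt\beta)\geq1-6\sqrt\beta\quad\text{a.e.\ on $T_0$.}
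\end{equation}

\medskip\noindent\emph{Using the inductive hypothesis.}
Cover $S_0$ by finitely many disjoint closed intervals $J$ whose images have disjoint open neighbourhoods $U_J\subset U\setminus\gamma(T_0)$, on each of which $H$ is $(\theta-\kappa/20)$-admissible. Apply the inductive hypothesis in each $U_J$ in turn, to the ends of $\gamma|_J$. By upper semicontinuity, later changes can be made small enough to preserve the earlier estimates. We obtain a strict map $\tilde D$ such that, for $g=f+\tilde D_1$, the values of $\sigma_g$ at the pairs of ends of these arcs have sum less than $\eta$.

Since $\tilde D=H$ on $\gamma(T_0)$, inequalities \eqref{eq:parallelogram} and \eqref{eq:almost} show that $|k'|\leq4\beta^{1/4}$ a.e.\ on $T_0$ whenever $\lipnorm{g\pm k}\leq1$. The parameters outside $T_0$ and the intervals $J$ have measure at most $3\eta$. Therefore
$$
\sigma_g(x,y)\leq\eta+4\beta^{1/4}|T|+3\eta<5\eta .
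$$
Also $\tilde D=D$ outside $U$, and we can ensure $\supnorm{\tilde D-D}<\eta$. As $\eta$ is arbitrary, the inductive step is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:length}]
Let $\mathcal S$ consist of the tuples $(f+D_i)_{i\leq N}$ with $D$ strict and $\supnorm{D}<\eta_0$. It is non-empty, as $D=0$ is strict. Proposition \ref{pr:improve} applies with $U=M$ and, by symmetry, to any coordinate. Proposition \ref{pr:baire} then gives a tuple of extremal functions in $\overline{\mathcal S}$. The required estimates hold on $\mathcal S$ by \eqref{eq:strict} and pass to pointwise limits.
\end{proof}

We can also treat the space $\Lip(M)$ of bounded Lipschitz functions with the norm $\max\{\supnorm{f},\lipnorm{f}\}$, which is the setting of \cite{Johnson74,Roy}.

\begin{corollary}\label{cr:max}
If $M$ is a separable length space, then $B_{\Lip(M)}$ is the norm-closed convex hull of its extreme points.
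\end{corollary}

\begin{proof}
By Theorem \ref{th:length}, it is enough to write an extremal function $g$ with $\supnorm{g}\leq1$ as a convex combination of extreme points of $B_{\Lip(M)}$. The set $\{c\in\KK:\supnorm{g+c}\leq1\}$ is compact and convex and contains $0$. Thus $0$ is a convex combination of its extreme points $c$. For each of these, $g+c$ is extreme in $B_{\Lip(M)}$: if $g+c\pm k$ belong to that ball, then $k$ is constant, and hence zero.
\end{proof}

Our arguments use both separability and connectedness, and the following remains open.

\begin{question}\label{q:general}
Is $B_{\Lip_0(M)}$ the norm-closed convex hull of its extreme points for every metric space $M$?
\end{question}

Gluing a sequence of finite spaces at their base points produces the $\ell_\infty$-sum of their Lipschitz spaces. A positive answer would therefore imply that, on finite spaces, the number of extreme points needed for a given accuracy is bounded independently of the space.

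\section{Exact means of extreme points}

The obstruction in Remark \ref{rm:sharp} comes from the fact that every route between two points of an interval contains the same segment. When rectifiable routes can be avoided, the error disappears. We call $(M,d)$ a \emph{snowflake} if there are $p>1$, $A\geq1$ and a metric $\rho$ such that $d^p\leq\rho\leq Ad^p$. The H\"older functions of exponent $\alpha<1$ on any metric space are the Lipschitz functions on a snowflake.

\begin{theorem}\label{th:exact}
Let $M$ be separable, and assume that either
\begin{enumerate}
\item[(a)] $M$ is a connected snowflake, or
\item[(b)] any two points of $M$ lie in a compact, connected, purely 1-unrectifiable set.
\end{enumerate}
Let $f:M\to\KK$ satisfy $\lipnorm{f}<1-2/N$, and let $\eta_0>0$. There are extremal functions $g_1,\dots,g_N$ with $f=\frac1N\sum_ig_i$. Moreover, they can be chosen so that $\supnorm{g_i-f}\leq\eta_0$ and
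\begin{equation}\label{eq:l1}
\sum_{i=1}^N|(g_i-f)(x)-(g_i-f)(y)|\leq4d(x,y)\qquad(x,y\in M).
\end{equation}
\end{theorem}

The next lemma takes the place of Proposition \ref{pr:dichotomy}. It averages approximations made at widely separated scales, a device familiar from the theory of $M$-ideals (cf.\ \cite{Kalton,Werner}).

\begin{lemma}\label{lm:flatten}
Suppose that $K=M$ is a snowflake, or that $K\subset M$ is non-empty, compact and purely 1-unrectifiable. Put $m(x,y)=\max\{d(x,y),\dist(x,K)\}$. Let $u$ be a Lipschitz map from $M$ to a finite-dimensional normed space $Y$, and let $\ep>0$. Then there are $\tilde u:M\to Y$ and $r>0$ such that $\supnorm{\tilde u-u}\leq\ep$ and, for all $x,y\in M$,
$$
|\tilde u(x)-\tilde u(y)-\theta_{xy}(u(x)-u(y))|\leq\ep\,d(x,y)
$$
for some $\theta_{xy}\in[0,1]$, with $\theta_{xy}=0$ if $m(x,y)\leq r$.
\end{lemma}

\begin{proof}
We claim that there is $L$ such that, for every $\delta>0$, some $L$-Lipschitz map $v:M\to Y$ and some $r>0$ satisfy $|v-u|\leq\delta$ on $K$ and
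\begin{equation}\label{eq:flat}
|v(x)-v(y)|\leq\delta\,d(x,y)\quad\text{when $m(x,y)\leq r$.}
\end{equation}
Working in coordinates, we may assume for this claim that $u$ is real and 1-Lipschitz. In the compact case, apply Theorem \ref{th:flat} in the completion of $M$. Both the convergence and the local flatness of each approximant are uniform on $K$, by compactness. In the snowflake case, put
$$
v(x)=\inf_{z\in M}\big(u(z)+\delta^{1-p}\rho(x,z)\big).
$$
Then $u-\delta\leq v\leq u$ and $|v(x)-v(y)|\leq A\delta^{1-p}d(x,y)^p$. This gives \eqref{eq:flat}. Treating $d(x,y)\leq\delta$ and $d(x,y)\geq\delta$ separately also gives $\lipnorm{v}\leq\max\{A,2\}$. The claim follows.

Let $\chi:M\to[0,1]$ be $(1/\delta)$-Lipschitz, equal to $1$ where $\dist(\cdot,K)\leq\delta$ and to $0$ where $\dist(\cdot,K)\geq2\delta$. Replace $v$ with $u+\chi(v-u)$ and reduce $r$ so that $r\leq\delta/2$. After enlarging $L$ independently of $\delta$, we retain \eqref{eq:flat} and $\lipnorm{v}\leq L$. In addition, $\supnorm{v-u}\leq L\delta$, and $v=u$ where $\dist(\cdot,K)\geq2\delta$. With $R=2\delta+4L\delta/\ep$, it follows that
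\begin{equation}\label{eq:faithful}
|(v-u)(x)-(v-u)(y)|\leq\tfrac\ep2\,d(x,y)\quad\text{when $m(x,y)\geq R$.}
\end{equation}
Indeed, either $d(x,y)\geq4L\delta/\ep$, or both points are at distance at least $2\delta$ from $K$.

Fix $n\geq2L/\ep$. Construct such maps $v_1,\dots,v_n$ successively, with $\delta_j\leq\ep/(2+L)$ and $R_{j+1}\leq r_j$, and let $\tilde u$ be their mean. For a given pair, $m(x,y)$ belongs to at most one of the intervals $(r_j,R_j)$. That index contributes an error of at most $Ld(x,y)/n$, and the others are covered by \eqref{eq:flat} or \eqref{eq:faithful}. Take $r=r_n$, and let $\theta_{xy}$ be the proportion of indices with $m(x,y)\geq R_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exact}]
Give $Y=\{v\in\KK^N:\sum_iv_i=0\}$ the $\ell_1$ norm. Let $\mathcal S$ consist of the tuples $(f+D_i)_{i\leq N}$, where $D:M\to Y$ satisfies
$$
\supnorm{D}<\eta_0,\qquad\lipnorm{D}<4,\qquad\lipnorm{f+D_i}<1\quad(i\leq N).
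$$
It suffices to verify the hypothesis of Proposition \ref{pr:baire}, say for $i=1$. Fix such a map $D$ and two points $x_*,y_*$. They lie in a connected set $K$ to which Lemma \ref{lm:flatten} applies. Use the lemma with $u=D$ and a small $\ep$ to obtain $\tilde D$ and $r$. By convexity,
\begin{equation}\label{eq:after}
\lipnorm{\tilde D}\leq\lipnorm{D}+\ep,\qquad\lipnorm{f+\tilde D_i}\leq\max\{\lipnorm{f},\lipnorm{f+D_i}\}+\ep .
\end{equation}

As $K$ is connected, it contains arbitrarily fine chains from $x_*$ to $y_*$. Apply Lemma \ref{lm:tighten} to $f+\tilde D_1$ and a chain so fine that $2\supnorm{h}\leq\ep\min\{1,r\}$ and $h$ vanishes where $\dist(\cdot,K)>r$. Put
$$
H=\tilde D+h\cdot\Big(1,-\frac1{N-1},\dots,-\frac1{N-1}\Big).
$$
Then $H$ takes values in $Y$ and $\supnorm{H-D}\leq2\ep$. Moreover $\lipnorm{f+H_1}\leq1$ and $\sigma_{f+H_1}(x_*,y_*)=0$. To estimate the other increments, we consider two cases.
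\begin{itemize}
\item If $d(x,y)>r$, or if both points are at distance more than $r$ from $K$, then $|h(x)-h(y)|\leq\ep\,d(x,y)$. On such pairs $H$ satisfies the bounds \eqref{eq:after}, increased by at most $2\ep$.
\item Otherwise $|\tilde D(x)-\tilde D(y)|\leq\ep\,d(x,y)$, and so $|h(x)-h(y)|\leq(1+\lipnorm{f}+\ep)\,d(x,y)$. The difference quotients of $H$, and of $f+H_i$ for $i\geq2$, are then bounded respectively by
$$
2+2\lipnorm{f}+3\ep\qquad\text{and}\qquad\lipnorm{f}+\frac{1+\lipnorm{f}}{N-1}+2\ep .
$$
\end{itemize}
The hypothesis $\lipnorm{f}<1-2/N$ says precisely that $\lipnorm{f}+(1+\lipnorm{f})/(N-1)<1$. For small $\ep$ we thus have $\supnorm{H}<\eta_0$, $\lipnorm{H}<4$ and $\lipnorm{f+H_i}\leq1$ for all $i$. Hence $(f+\tau H_i)_i\in\mathcal S$ for $0<\tau<1$, and $(f+H_i)_i\in\overline{\mathcal S}$ is the required tuple.
\end{proof}

We conclude with the consequences for the classical function spaces.

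\begin{corollary}\label{cr:examples}
Let $M$ be bi-Lipschitz equivalent to one of the following:
\begin{itemize}
\item $(S,\rho^\alpha)$, where $(S,\rho)$ is a connected separable metric space and $0<\alpha<1$;
\item a convex set of dimension at least two in a separable normed space;
\item a connected Riemannian manifold of dimension at least two.
\end{itemize}
Then the open unit balls of $\Lip_0(M)$ and $\Lip(M)$ are contained in the convex hulls of the extreme points of the respective closed balls. Moreover, the extreme points of $B_{\Lip_0(M)}$ are weakly dense in $B_{\Lip_0(M)}$.
\end{corollary}

\begin{proof}
Conditions (a) and (b) of Theorem \ref{th:exact} are bi-Lipschitz invariant, and spaces of the first kind satisfy (a). In a convex set of dimension at least two, any two distinct points are vertices of a non-degenerate triangle. They are joined within it by an affine copy of the von Koch arc, which is purely 1-unrectifiable. On a manifold, use finitely many such arcs in charts. So the other two kinds satisfy (b).

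The first assertion now follows from Theorem \ref{th:exact} and the proof of Corollary \ref{cr:max}. For the second, let $f$ belong to the open unit ball of $\Lip_0(M)$, and let $\phi_1,\dots,\phi_n$ be functionals of norm one. For large $N$, take $g_1,\dots,g_N$ from Theorem \ref{th:exact} and subtract their values at $0$. By \eqref{eq:l1}, $\lipnorm{\sum_ic_i(g_i-f)}\leq4$ whenever all $|c_i|\leq1$. Thus $\sum_i|\phi_j(g_i-f)|\leq4$ for each $j$, and some $i$ satisfies $\sum_j|\phi_j(g_i-f)|\leq4n/N$. Letting $N\to\infty$ shows that $f$ lies in the weak closure of the extreme points.
\end{proof}

\end{document}
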